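\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\SO}{SO}

\title[Totally geodesic hypersurfaces and convexity]{Finiteness of totally geodesic hypersurfaces\\ via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Filip, Fisher and Lowe that a closed analytic manifold of non-constant negative curvature carries at most finitely many closed totally geodesic hypersurfaces.
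The proof uses no dynamics and is the same in every dimension.
It also gives local finiteness when the ambient manifold is only assumed complete.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the following result from \cite{FFL}:

\begin{theoremintro}[Filip--Fisher--Lowe]
\label{thm:main}
Let $M$ be a closed real-analytic Riemannian manifold of dimension $n\geq 3$ whose sectional curvatures are negative.
If infinitely many closed totally geodesic hypersurfaces are immersed in $M$, then $M$ has constant curvature, and after rescaling it is an arithmetic hyperbolic manifold.
\end{theoremintro}

\noindent Throughout, manifolds and hypersurfaces are connected, a closed manifold is a compact one without boundary, and immersed hypersurfaces are counted by their images.

\subsubsection*{Remarks}
\leavevmode
\begin{enumerate}
\item The proof in \cite{FFL}, the only earlier one we know of, is dynamical.
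It uses the stable and unstable foliations of the geodesic flow, Brin's transitivity groups for the frame flow (see \cite{BrinGromov}), and topological restrictions on structure groups over spheres.
Odd and even dimensions are treated separately, with exceptional cases in dimensions $7$ and $8$.
We replace all of this by the convexity of one function.
To reach constant curvature we need only textbook Riemannian geometry and the local connectedness of real-analytic sets.

\item Once the curvature is constant, arithmeticity is the theorem of Bader, Fisher, Miller and Stover \cite{BFMS}, proved independently for $n=3$ by Margulis and Mohammadi \cite{MM}.
As in \cite{FFL}, it is quoted and not reproved.
\end{enumerate}

The argument uses compactness of the hypersurfaces much more than compactness of $M$, and it proves a stronger statement with no extra work.
No assumption on volume or pinching is needed.

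\begin{theoremintro}
\label{thm:local}
Let $M$ be a complete real-analytic Riemannian manifold of dimension $n\geq 3$ whose sectional curvatures are negative.
If a compact subset of $M$ meets infinitely many closed totally geodesic immersed hypersurfaces, then $M$ has constant curvature.
\end{theoremintro}

We keep one idea from \cite{FFL}: the hyperplanes tangent to totally geodesic hypersurfaces form an analytic set, so infinitely many such hypersurfaces cannot all be isolated.
Filip, Fisher and Lowe go on to show that this set contains every hyperplane, and then apply Cartan's axiom of planes.
We instead linearize at a single non-isolated hypersurface.
This leads to an intrinsic statement, valid for smooth metrics.

\begin{theoremintro}
\label{thm:hessian}
Let $S$ be a closed smooth Riemannian manifold of negative sectional curvature and dimension at least $2$, and let $K$ be a smooth field of positive definite symmetric endomorphisms of $TS$.
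Suppose that on the universal cover of $S$ the equation
\begin{equation}
\label{eqn:hessian}
\nabla_X\nabla f=f\,KX\qquad\text{for all tangent vectors }X
\end{equation}
has a smooth solution $f\not\equiv 0$.
Then at every point $p\in S$ we have $K_p=\kappa(p)\Id$ for some $\kappa(p)>0$, and all sectional curvatures of $S$ at $p$ equal $-\kappa(p)$.
\end{theoremintro}

\noindent Equations of this type go back at least to Obata \cite{Obata}.
The closest earlier work is that of He, Petersen and Wylie \cite{HPW}, who showed for arbitrary symmetric $K$ that a complete simply connected manifold with two independent solutions is a warped product.
We do not use their theorem, but the subspaces $E_p$ below and their $K$-invariance appear in \cite[\S3]{HPW}, and in their setting our convex function is a multiple of the squared warping function.
The forms $\alpha$ and $\Omega$ used to define it follow a standard construction of Killing forms in projective geometry; compare \cite{CGH}.
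The use of convex functions against the fundamental group goes back to Bishop and O'Neill \cite{BO}.

\subsubsection*{Proof Outline}
If a totally geodesic hypersurface is a limit of others, then the rescaled normal displacements give a solution of \eqref{eqn:hessian}, with $KX=-R(X,\nu)\nu$ for the unit normal $\nu$.
When the hypersurface is closed, Theorem~\ref{thm:hessian} shows that at each of its points all sectional curvatures of $M$ agree.
Analyticity provides infinitely many non-isolated closed hypersurfaces and spreads this conclusion to all of $M$.
Schur's lemma then gives constant curvature.

To prove Theorem~\ref{thm:hessian}, we form a Wronskian $\alpha$ of a basis of solutions.
The function $|\alpha|^2$ is convex and deck transformations multiply it by constants, which in negative curvature forces it to be constant.
The vanishing of its Hessian then says that the space of solutions is as large as possible, and this determines the curvature.

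\section{Preliminaries from convexity}
\label{sec:convexity}

\paragraph{Outline of section}
In \S\ref{ssec:convex} we show that a convex function which is invariant up to scale is constant.
In \S\ref{ssec:wronskian} we construct such a function from the solutions of \eqref{eqn:hessian} and prove Theorem~\ref{thm:hessian}.
Our convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, so an orthonormal pair $X,Y$ has sectional curvature $\ip{R(X,Y)Y,X}$.

\subsection{Convex functions}
\label{ssec:convex}

\subsubsection{Setup}
Let $S$ be as in Theorem~\ref{thm:hessian}, with universal cover $H$ and deck group $\Gamma$.
We use three classical facts.
\begin{enumerate}
\item[(a)] If $C\subset H$ is nonempty, closed and convex, then the nearest point projection to $C$ is well defined and $1$-Lipschitz, and $\dist(\cdot,C)$ is convex \cite[II.2.4, II.2.5]{BH}.
\item[(b)] Each $\gamma\neq 1$ in $\Gamma$ translates a unique geodesic, its axis.
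The axis is exactly the set where $x\mapsto\dist(x,\gamma x)$ is minimal \cite[Ch.~12]{doCarmo}, \cite[II.6.8]{BH}.
\item[(c)] The group $\Gamma$ is not abelian (Preissmann, see \cite[Ch.~12, \S3]{doCarmo}).
\end{enumerate}

\begin{lemma}[Convex functions invariant up to scale]
\label{lem:convex}
Let $h\colon H\to\bR$ be continuous and convex.
Suppose that there is a homomorphism $\chi\colon\Gamma\to\bR_{>0}$ with $h\circ\gamma=\chi(\gamma)h$ for all $\gamma\in\Gamma$.
Then $h$ is constant.
\end{lemma}

\begin{proof}
By (c) there is a commutator $\gamma\neq 1$, and it satisfies $h\circ\gamma=h$.
The restriction of $h$ to the axis $A$ of $\gamma$ is periodic, so it has a minimum $a$.

We claim that $a$ is the minimum of $h$ on $H$.
Given $x\in H$, let $\pi$ be the projection to the closed convex set $\{h\leq h(x)\}$.
This set is $\gamma$-invariant, so $\pi$ commutes with $\gamma$.
For $y\in A$ we get $\dist(\pi y,\gamma\pi y)\leq\dist(y,\gamma y)$, so $\pi y\in A$ by (b).
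Hence $a\leq h(\pi y)\leq h(x)$, as claimed.

The set $C$ of minimum points of $h$ is thus nonempty, closed and convex.
It is $\Gamma$-invariant, because positive multiples of $h$ have the same minimum points.
So the convex function $\dist(\cdot,C)$ descends to $S$ and is bounded.
It is therefore constant along every geodesic, and $C=H$.
\end{proof}

\subsection{The Wronskian}
\label{ssec:wronskian}

\subsubsection{Setup}
Lift $K$ to $H$, and let $W\neq 0$ be the vector space of solutions of \eqref{eqn:hessian} on $H$.
It is preserved by $\Gamma$.
Along a geodesic with velocity $v$, a solution satisfies $f''=\ip{Kv,v}f$.
So for any $p\in H$ it is determined by $f(p)$ and $\nabla f(p)$, and $W$ is finite-dimensional.
Set
\[
E_p:=\{\nabla f(p)\colon f\in W,\ f(p)=0\}\subset T_pH.
\]
Differentiating \eqref{eqn:hessian} at a zero $p$ of $f$ and antisymmetrizing gives
\begin{equation}
\label{eqn:ricci}
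R(X,Y)V=\ip{V,X}KY-\ip{V,Y}KX\qquad (X,Y\in T_pH,\ V\in E_p).
\end{equation}
Take $X=V$ and $Y\perp V$, and pair with $V$.
The result is $0=|V|^2\ip{KV,Y}$, so
\begin{equation}
\label{eqn:eigen}
KV\in\bR V\qquad\text{for every }V\in E_p.
\end{equation}
In particular $K$ preserves $E_p$ and, being symmetric, also $E_p^\perp$.

Identify vectors with $1$-forms by the metric.
Fix a basis $f_0,\dots,f_r$ of $W$ and define
\[
\alpha:=\sum_{j=0}^r(-1)^jf_j\,df_0\wedge\dots\wedge\widehat{df_j}\wedge\dots\wedge df_r,
\qquad
\Omega:=df_0\wedge\dots\wedge df_r,
\]
where a hat marks an omitted factor; if $r=0$ then $\alpha=f_0$.
Put $h:=|\alpha|^2$.

The form $\alpha$ is multilinear and alternating in the $f_j$, so a change of basis multiplies it by the determinant.
This has two consequences.
First,
\begin{equation}
\label{eqn:character}
h\circ\gamma=\det(\gamma^*|_W)^2\,h\qquad(\gamma\in\Gamma).
\end{equation}
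Second, $\alpha_p\neq 0$ exactly when some solution is nonzero at $p$, and in that case \emph{$\alpha_p$ is a nonzero multiple of the volume element of $E_p$}.
Indeed, if all solutions vanish at $p$ then so does $\alpha$.
Otherwise we can take a basis with $f_0(p)=1$ and $f_1(p)=\dots=f_r(p)=0$.
Then $\alpha=df_1\wedge\dots\wedge df_r$ at $p$, and these factors form a basis of $E_p$.

\begin{proposition}[Convexity of the Wronskian]
\label{prop:wronskian}
Let $v\in T_pH$, and let $w$ be its component orthogonal to $E_p$.
Then
\[
\tfrac12\Hess h(v,v)=|\iota_v\Omega|^2+h(p)\ip{Kw,w},
\]
where $\iota_v$ is contraction with $v$.
In particular $h$ is convex.
\end{proposition}

\begin{proof}
From $\nabla_v\,df_j=f_j\,Kv$ we obtain
\[
\nabla_v\Omega=Kv\wedge\alpha,\qquad \nabla_v\alpha=\iota_v\Omega.
\]
The first identity is the Leibniz rule.
In the second, differentiating the coefficients $f_j$ gives $\iota_v\Omega$.
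The remaining terms cancel in pairs: for $i<j$, the product of $f_if_j\,Kv$ with the $df_k$, $k\neq i,j$, occurs once with sign $(-1)^{i+j}$ and once with sign $(-1)^{i+j-1}$.

Along a geodesic with velocity $v$ we therefore have $\frac12h'=\ip{\iota_v\Omega,\alpha}=\ip{\Omega,v\wedge\alpha}$, and
\[
\tfrac12h''=|\iota_v\Omega|^2+\ip{Kv\wedge\alpha,\,v\wedge\alpha}.
\]
If $\alpha_p=0$, this is the stated formula.
Otherwise $\alpha_p$ is a multiple of the volume element of $E_p$.
Since $K$ preserves $E_p$ and $E_p^\perp$, the last term at $p$ equals $\ip{Kw\wedge\alpha,w\wedge\alpha}=\ip{Kw,w}|\alpha|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hessian}]
By Proposition~\ref{prop:wronskian}, \eqref{eqn:character} and Lemma~\ref{lem:convex}, the function $h$ is constant.
The constant is positive because $W\neq0$.
Since $K$ is positive definite, Proposition~\ref{prop:wronskian} now forces $w=0$ for every $v$.
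That is, $E_p=T_pH$ for every $p$.
By \eqref{eqn:eigen}, $K_p$ is a scalar $\kappa(p)$, and \eqref{eqn:ricci} gives $\ip{R(X,Y)Y,X}=-\kappa(p)$ for all orthonormal $X,Y$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{Proof outline}

\subsubsection{Hypersurfaces and their normals}
Let $M$ be as in Theorem~\ref{thm:local}, let $\wM$ be its universal cover, and let $U\wM$ be the unit tangent bundle.
Write $p(\mu)$ for the base point of $\mu\in U\wM$.
By the Cartan--Hadamard theorem, the formula
\[
b(\mu,x)=b_\mu(x):=\ip{\mu,\exp_{p(\mu)}^{-1}x}
\]
defines an analytic function on $U\wM\times\wM$.
Each $b_\mu$ is a normal coordinate, so it has no critical points.
Its zero set is the properly embedded hypersurface $H_\mu:=\exp_{p(\mu)}(\mu^\perp)$.
Let
\[
Z:=\{\mu\in U\wM\colon H_\mu\text{ is totally geodesic}\}.
\]
A complete totally geodesic hypersurface of $\wM$ equals $H_\mu$ for each of its unit normals $\mu$.
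In particular, two distinct ones are transverse wherever they meet.

If $S\to M$ is a closed totally geodesic immersed hypersurface, then any lift $\widetilde S\to\wM$ commutes with the exponential maps, so it is an isometry onto some $H_\mu$ with $\mu\in Z$.
We call such an $H_\mu$ a \emph{lift} of $S$.
The group $\pi_1(S)$ acts on it by restrictions of deck transformations of $\wM$.

For a nonconstant geodesic $c\colon\bR\to\wM$, let $U_c\subset U\wM$ be the analytic submanifold of all unit vectors based on $c$.
Finally, call a point of $\wM$ \emph{isotropic} if all sectional curvatures at that point are equal.

\subsubsection{Main steps in the proof}
There are three steps.
\begin{description}
\item[Step 1] A non-isolated lift of a closed hypersurface consists of isotropic points (\S\ref{ssec:linearization}).
\item[Step 2] The isolated points of $Z\cap U_c$ do not accumulate (\S\ref{ssec:analytic}).
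\item[Step 3] A suitable geodesic $c$ therefore contains infinitely many isotropic points in a bounded segment, and the identity theorem finishes the proof (\S\ref{ssec:last}).
\end{description}

\subsection{Linearizing at a hypersurface}
\label{ssec:linearization}

\subsubsection{Setup}
Fix a geodesic $c$ and a vector $\mu\in Z\cap U_c$ such that $c$ is transverse to $H:=H_\mu$ at $p:=p(\mu)$.
On $H$ define
\[
\nu:=\nabla b_\mu/|\nabla b_\mu|,\qquad KX:=-R(X,\nu)\nu\quad(X\in TH).
\]
Then $K$ is a symmetric endomorphism of $TH$, positive definite because the curvature is negative.
As $H$ is totally geodesic, $\nu$ is parallel along $H$.
For the same reason, if $X,Y,V\in TH$ then $R(X,Y)V$ is tangent to $H$ and agrees with the curvature tensor of $H$.

\begin{lemma}[Infinitesimal deformation]
\label{lem:linearization}
If $\mu$ is not isolated in $Z\cap U_c$, then \eqref{eqn:hessian} has a solution $f\not\equiv0$ on $H$.
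\end{lemma}

\begin{proof}
Take $\mu_k\to\mu$ in $Z\cap U_c$ with $\mu_k\neq\mu$.
In a chart of $U_c$, a subsequence of $(\mu_k-\mu)/|\mu_k-\mu|$ converges to a nonzero vector $\xi\in T_\mu U_c$.
Every smooth function that vanishes on $Z\cap U_c$ near $\mu$ has zero derivative along $\xi$.
Denote differentiation along $\xi$ by a dot, and set
\[
f:=-\dot b/|\nabla b_\mu|\quad\text{on }H.
\]

Let $\sigma$ be a geodesic in $H$.
The hypersurfaces $H_\eta$ depend smoothly on $\eta\in U_c$.
So for $\eta$ near $\mu$ we can choose a smooth family of geodesics $\sigma_\eta$ of $\wM$, with $\sigma_\mu=\sigma$ and with $\sigma_\eta'(0)$ tangent to $H_\eta$.
Its derivative along $\xi$ is a Jacobi field $J$ along $\sigma$.
If $\eta\in Z$ then $\sigma_\eta$ stays in $H_\eta$, that is, $b(\eta,\sigma_\eta(t))=0$ for every $t$.
Differentiating along $\xi$ gives $\dot b+\ip{\nabla b_\mu,J}=0$, or $f\circ\sigma=\ip{J,\nu}$.
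The Jacobi equation now yields
\[
(f\circ\sigma)''=-\ip{R(J,\sigma')\sigma',\nu}=(f\circ\sigma)\ip{K\sigma',\sigma'},
\]
since the part of $J$ tangent to $H$ contributes nothing.
As $\sigma$ was arbitrary, polarization gives \eqref{eqn:hessian}.

It remains to see that $f\not\equiv 0$.
Differentiating $b(\eta,p(\eta))=0$ gives $f(p)=\ip{\mu,\dot p}$.
The vector $\dot p$ is tangent to $c$, so by transversality $f(p)\neq0$ unless $\dot p=0$.
If $\dot p=0$, then $\xi$ is tangent to the unit sphere of $T_p\wM$ and can be viewed as a nonzero vector in $\mu^\perp$.
In that case $\dot b(x)=\ip{\xi,\exp_p^{-1}x}$, which is nonzero at the point $\exp_p\xi$ of $H$.
\end{proof}

\begin{proposition}[Isotropy along non-isolated hypersurfaces]
\label{prop:isotropic}
Suppose that $\mu$ is not isolated in $Z\cap U_c$, and that $H$ is a lift of a closed totally geodesic hypersurface $S$.
Then every point of $H$ is isotropic.
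\end{proposition}

\begin{proof}
The tensor $K$ does not depend on the sign of $\nu$, so it descends to $S$.
Since $\dim S=n-1\geq2$, Lemma~\ref{lem:linearization} allows us to apply Theorem~\ref{thm:hessian}.
At $x\in H$, the curvature operator of $\wM$ preserves the splitting
\[
\Lambda^2T_x\wM=\Lambda^2T_xH\oplus(\nu\wedge T_xH),
\]
because $\ip{R(X,Y)V,\nu}=0$ for $X,Y,V\in T_xH$.
It acts on the first summand as the curvature operator of $H$ and on the second as $-K$.
By Theorem~\ref{thm:hessian}, both are the scalar $-\kappa(x)$.
\end{proof}

\subsection{The role of analyticity}
\label{ssec:analytic}

We use one theorem about analytic sets, due to {\L}ojasiewicz: \emph{the zero set of a real-analytic function on a real-analytic manifold is locally connected} (see \cite{Loj} or \cite[Cor.~2.7]{BM}).
That $Z$ is an analytic set was observed in \cite{FFL}; we include a direct proof.

\begin{lemma}[Finitely many isolated points]
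\label{lem:analytic}
A compact subset of $U_c$ contains only finitely many isolated points of $Z\cap U_c$.
\end{lemma}

\begin{proof}
For $y\in\mu^\perp$, let $s(\mu,y)$ be the squared norm of the second fundamental form of $H_\mu$ at $\exp_{p(\mu)}y$, and put
\[
\rho(\mu):=\int_{\{y\in\mu^\perp\colon |y|\leq1\}}s(\mu,y)\,dy.
\]
Locally in $\mu$, an analytic orthonormal frame identifies $\mu^\perp$ with $\bR^{n-1}$, and $s$ is then analytic in $(\mu,y)$.
The integral is over a fixed compact ball, so $\rho$ is analytic.
By the identity theorem, $\rho(\mu)=0$ if and only if $s(\mu,\cdot)\equiv0$, that is, if and only if $\mu\in Z$.

Thus $Z\cap U_c$ is closed and locally connected.
If distinct isolated points converged, then a connected neighborhood of their limit in $Z\cap U_c$ would contain infinitely many of them.
This is impossible, since a connected space with more than one point has no point that is both open and closed.
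\end{proof}

\subsection{Last step}
\label{ssec:last}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $u\colon\wM\to\bR$ be the squared norm of the trace-free part of the curvature operator.
It is analytic, and its zeros are the isotropic points.

By hypothesis there are distinct lifts $H_i=H_{\mu_i}$ of closed totally geodesic hypersurfaces, with all $\mu_i$ in a compact subset of $U\wM$.
Pass to a subsequence with $\mu_i\to\mu_\infty$.
Fix any point $q$ with $b(\mu_\infty,q)<0$.
We will show that $u(q)=0$.

After discarding finitely many indices, $b(\mu_i,q)<0$ for all $i$.
For $i\neq j$ the set $H_i\cap H_j$ is empty or a submanifold of codimension two missing $q$, so the geodesics through $q$ that meet it sweep out a set of measure zero.
Choose $q'$ outside these countably many sets with $b(\mu_\infty,q')>0$.
Discard finitely many more indices so that $b(\mu_i,q')>0$ for all $i$.

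Let $c$ be the geodesic with $c(0)=q$ and $c(1)=q'$.
Each $b_{\mu_i}$ changes sign along $c$, so $c(t_i)\in H_i$ for some $t_i\in(0,1)$.
The $t_i$ are distinct by the choice of $q'$.
Each crossing is transverse, since otherwise $c$ would lie in $H_i$, whereas $q\notin H_i$.

Choose a unit normal to $H_i$ at $c(t_i)$ for each $i$.
These are distinct points of a compact subset of $Z\cap U_c$, so by Lemma~\ref{lem:analytic} all but finitely many are non-isolated.
Proposition~\ref{prop:isotropic} gives $u(c(t_i))=0$ for infinitely many $t_i\in[0,1]$.
Hence the analytic function $u\circ c$ vanishes identically, and $u(q)=0$.

Thus $u$ vanishes on the nonempty open set $\{b_{\mu_\infty}<0\}$, and therefore on $\wM$.
Every point is isotropic and $n\geq3$, so the curvature is constant by Schur's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:local} the curvature is constant, and we rescale it to $-1$.
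Passing to the orientation cover affects neither the hypothesis nor arithmeticity, so we may assume that $\pi_1(M)$ is a lattice in $\SO_0(n,1)$.
By \cite[Thm.~1.1]{BFMS}, such a lattice is arithmetic if its quotient of hyperbolic space contains infinitely many maximal properly immersed totally geodesic subspaces of dimension at least $2$.
Here maximal means not contained in a larger proper totally geodesic subspace.
Our hypersurfaces are maximal and have dimension $n-1\geq2$, so $M$ is arithmetic.
\end{proof}

\section{Examples and Further Directions}

\subsection{Examples}

Compactness of the hypersurfaces entered only through Lemma~\ref{lem:convex}.
Two examples show that it cannot be dropped.

\subsubsection{The Hessian equation without a compact quotient}
On any complete simply connected manifold of negative curvature, the function $f=1+\dist(\cdot,o)^2$ is smooth and positive, with positive definite Hessian.
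It solves \eqref{eqn:hessian} with $K=f^{-1}\Hess f$.
So Theorem~\ref{thm:hessian} fails if $K$ is not required to be invariant under the deck group.

\subsubsection{Properly immersed hypersurfaces}
Let $\Sigma$ be a closed hyperbolic surface, and give $\bR\times\Sigma$ the complete analytic metric $dt^2+\cosh^2(2t)\,g_\Sigma$.
The eigenvalues of its curvature operator are $-4$, $-4$ and $-4+3/\cosh^2(2t)$, so the curvature is negative and not constant.
For every closed geodesic $N$ of $\Sigma$, the cylinder $\bR\times N$ is totally geodesic, since it lifts to the fixed set of a reflection.
All these cylinders meet the compact set $\{0\}\times\Sigma$.
So ``closed'' cannot be weakened to ``properly immersed'' in Theorem~\ref{thm:local}.

\subsection{Directions for Future Work}

Filip, Fisher and Lowe remark that their method extends to metrics with Anosov geodesic flow, and they prove a separate theorem about a single non-closed hypersurface.
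The argument given here needs negative curvature and closed hypersurfaces, and it does not recover these two complements to Theorem~\ref{thm:main}.

They also raise the question of whether analyticity can be weakened to smoothness.
Section~\ref{sec:convexity} and Proposition~\ref{prop:isotropic} hold for smooth metrics with the same proofs.
Two steps remain specific to the analytic case: finding a non-isolated hypersurface that is closed, and propagating isotropy away from such hypersurfaces.

\end{document}
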